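\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\LL}{\mathrm{L}}

\title{The sharp integrability of rank-one convex Hessians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hessian of a rank-one convex integrand on $\R^{d\times m}$ is the sum of a positive semidefinite measure of rank one and a function in $\LL^{2,\infty}_{\mathrm{loc}}$, and that this space is optimal for all $d,m\ge2$. We also find the critical exponent for quadratic null cones, and determine which hyperplanes of matrices and which finite unions of subspaces force measure-valued Hessians.
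\end{abstract}
\maketitle

\section{Introduction}
The Hessian of a convex function is a positive semidefinite measure, and one would like to know how much of this survives for rank-one convex integrands. On symmetric matrices the Hessian need not be a measure at all, by work of Conti, Faraco, Maggi and M\"uller \cite{CFMM} and of Kirchheim and Kristensen \cite{KK}, although Hirsch \cite{Hirsch} showed that it exists pointwise almost everywhere. On the whole of $\R^{d\times m}$, Cassese \cite[Theorem 1.1]{Cas} recently proved that it is a measure, $D^2f=H_f\mathcal L^{dm}+(D^2f)^s$. Writing $H_f^-$ for the negative spectral part of the density, one is led to ask:
\begin{center}
$(Q_1)$\quad\textit{What is the optimal integrability of $H_f^-$?}
\end{center}
\begin{center}
$(Q_2)$\quad\textit{Which other subspaces and cones of directions behave in the same way?}
\end{center}

The best result on $Q_1$ known to us is \cite[Proposition 5.3]{Cas}, which gives $H_f^-\in\LL^{4/3,\infty}_{\mathrm{loc}}$ when $d=m=2$. The positive part is in general no better than $\LL^1_{\mathrm{loc}}$, as convex functions of one entry show. We answer $Q_1$ in every dimension, including the endpoint. The estimate controls all eigenvalues of $H_f$ except the largest.

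\begin{theorem}\label{thm:main}
Let $d,m\ge2$.
\begin{enumerate}
\item If $f:\R^{d\times m}\to\R$ is rank-one convex, then
\[
D^2f=(\xi\otimes\xi)\,\mu+E\,\mathcal L^{dm}
\]
for a nonnegative Radon measure $\mu$, a Borel unit vector field $\xi$ and a matrix field $E$. On every ball and for every $\lambda>0$ these satisfy
\begin{align*}
\mu(B_r(x_0))&\lesssim_{d,m} r^{dm-1}\Lip(f;B_{2r}(x_0)),\\
|\{x\in B_r(x_0):\|E\|>\lambda\}|&\lesssim_{d,m} r^{dm-2}\Lip(f;B_{2r}(x_0))^2\,\lambda^{-2}.
\end{align*}
In particular $H_f^-\in\LL^{2,\infty}_{\mathrm{loc}}$.
\item There is a rank-one convex $f\in\bigcap_{\alpha<1}C^{1,\alpha}_{\mathrm{loc}}(\R^{d\times m})$ such that
\[
|\{x\in B_1:\|H_f^-\|>\lambda\}|\gtrsim\lambda^{-2}\qquad\text{for all }\lambda\ge1.
\]
\end{enumerate}
\end{theorem}

Any decomposition as in (1) has $\|E\|\ge\|H_f^-\|$ almost everywhere. So $\LL^{2,\infty}$ cannot be replaced by $\LL^2$, or by any smaller rearrangement-invariant space.

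The proof uses only one feature of the rank-one cone. Say that a cone $\D\subset\R^N$ has property $(P_k)$ if any $k$ linearly independent linear forms on $\R^N$ remain independent on some $k$-dimensional subspace contained in $\D$.

\begin{theorem}\label{thm:cone}
If $\D\subset\R^N$, $N\ge2$, has property $(P_2)$, then Theorem \ref{thm:main}(1) holds for all $\D$-convex functions, with $N$ in place of $dm$ and constants depending on $\D$.
\end{theorem}

This settles $Q_2$ for subspaces of codimension one.

\begin{corollary}\label{cor:hyper}
Let $d,m\ge2$, $0\ne\ell\in\R^{d\times m}$ and $L=\ell^\perp$. All rank-one convex integrands on $L$ have measure-valued Hessians if and only if $\rank\ell\ge3$, and in that case they satisfy the conclusion of Theorem \ref{thm:cone}.
\end{corollary}

The corollary applies to the trace-free $n\times n$ matrices for $n\ge3$, even though integrands on that space need not extend to $\R^{n\times n}$ \cite[Theorem 1.3]{Cas}.

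Next let $\D_q$ be the null cone of an indefinite quadratic form $q$ with positive and negative indices $p$ and $n$. By \cite[Proposition 1.4]{Cas}, $\D_q$-convexity forces measure-valued Hessians exactly when $\min(p,n)\ge2$. We show that $\min(p,n)$ is in fact the critical exponent.

\begin{theorem}\label{thm:quad}
Let $k=\min(p,n)\ge2$.
\begin{enumerate}
\item Every $\D_q$-convex function satisfies $H_f^-\in\LL^{k,\infty}_{\mathrm{loc}}$.
\item For every $s>k$ there is a $\D_q$-convex $f$ with $H_f^-\notin\LL^s_{\mathrm{loc}}$. If $p=n$, there is one in $\bigcap_{\alpha<1}C^{1,\alpha}_{\mathrm{loc}}$ with $|\{x\in B_1:\|H_f^-\|>\lambda\}|\gtrsim\lambda^{-k}$ for all $\lambda\ge1$.
\end{enumerate}
\end{theorem}

Finally, we have a complete criterion for finite unions of subspaces. It contains the three-plane result of \cite[Proposition 5.1]{Cas}.

\begin{proposition}\label{prop:union}
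Let $\D=V_1\cup\dots\cup V_r$ be a union of subspaces spanning $\R^N$. All $\D$-convex functions have measure-valued Hessians if and only if every nonzero $U\in\Sym(N)$ with $U[v,v]=0$ on $\D$ satisfies $\dim U(V_i)\ge2$ for some $i$.
\end{proposition}

We leave $Q_2$ open for general subspaces of higher codimension. We also do not decide whether the weak space in Theorem \ref{thm:quad} is needed when $p\ne n$.

\subsection{Notation and conventions}
A cone is a set $\D\subset\R^N$ that spans $\R^N$ and is closed under multiplication by real scalars. A function $f:\R^N\to\R$ is $\D$-convex if it is convex on every line with direction in $\D$. Such functions are locally Lipschitz \cite[Lemma 2.3]{KK}. We put
\[
\Gamma=\{H\in\Sym(N):H[v,v]\ge0\text{ for all }v\in\D\}.
\]
For $H\in\Sym(N)$ we write $\kappa_1(H)\ge\dots\ge\kappa_N(H)$ for the eigenvalues, $\|H\|$ for the operator norm, $H_{vw}=H[v,w]$, and $H|_V$ for the restriction of the quadratic form to a subspace $V$. Also $M:H=\tr(MH)$. Balls are centred at the origin by default.

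\section{An overview of the argument}
All estimates will first be proved in the following class.

\begin{definition}
A function $f:\R^N\to\R$ is admissible if it is $\D$-convex and both $f$ and $Df$ are globally Lipschitz.
\end{definition}

Constants may depend on $\D$ and on an upper bound for $\Lip f$, but never on $\Lip Df$.

Our starting point is the method of \cite{Cas}. There one discards the set, of measure $O(1/t)$, where $f$ cannot be touched from above by a paraboloid of opening $t$. On the rest, a sup-convolution and the determinants of the Hessian on planes in the cone give $\int\|H_f^-\|^4\lesssim t^2$. Balancing the two terms produces the exponent $4/3$. The quartic bound is wasteful where one eigenvalue is much larger than the others, and we recover the loss in two steps.

First, we replace the sup-convolution by the envelope $f_t$ of all paraboloids of opening $t$ lying above $f$. This is a regularisation of Lasry--Lions type \cite{LL}, and such envelopes were used by Mooney \cite{Mooney} for $W^{2,\varepsilon}$ estimates. It is again $\D$-convex, and it has $\kappa_1=t$ almost everywhere on $\{f_t>f\}$. A variant of Cassese's estimate gives $\int(\kappa_1\kappa_2)^2\lesssim t^2$ for any admissible function with Hessian bounded by $t$. On the layer $\{f_{2t}=f<f_t\}$ the Hessian of $f$ may be far smaller than $t$, but adding $f_t$ makes $\kappa_1$ comparable to $t$. Hence each dyadic layer contributes $O(1)$ to $\int\kappa_2(D^2f)^2$. This already gives the optimal tail $\lambda^{-2}$ up to a logarithm.

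Second, we remove the logarithm. At most points where the Hessian is close to $t\,\xi\otimes\xi$, anisotropic envelopes show that the function is touched from above by parabolas of the much smaller opening $O(\rho t)$ in all directions $w$ with $|\xi\cdot w|\le\sqrt\rho$. Repeating the estimate in one such direction gains a factor $\rho$, while averaging over the directions costs only $\rho^{-1/2}$. The remaining gain makes the layers summable.

\section{The envelope construction}
We begin with some linear algebra.

\begin{lemma}\label{lemma:alg}
For any cone, every $H\in\Gamma$ satisfies $\|H\|\lesssim\kappa_1(H)$. If $\D$ has property $(P_2)$, then moreover:
\begin{enumerate}
\item There are $c_0>0$ and a finite family $\mathcal V$ of two-planes in $\D$ such that, for any orthonormal $\xi,\eta$, some $V\in\mathcal V$ has an orthonormal basis $e,v$ with
\[
\xi\cdot v=0,\qquad|\xi\cdot e|\ge c_0,\qquad|\eta\cdot v|\ge c_0.
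\]
\item If $H\in\Gamma$ and $\xi$ is a unit eigenvector for $\kappa_1$, then $\kappa_2\ge0$ and $\|H-\kappa_1\xi\otimes\xi\|\lesssim\kappa_2$. In particular $\|H^-\|\lesssim\kappa_2$, and $|\det(H|_W)|\lesssim\kappa_1\kappa_2$ for every two-plane $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_N\in\D$ be a basis and $M=\sum v_i\otimes v_i>0$. Since $\kappa_1I-H\ge0$ and $M:H\ge0$, we have $\|\kappa_1I-H\|\lesssim M:(\kappa_1I-H)\le\kappa_1\tr M$. This is the first claim.

The quantity $|(\xi\cdot e)(\eta\cdot v)-(\xi\cdot v)(\eta\cdot e)|$ does not depend on the orthonormal basis $e,v$ of $V$, and it is continuous in $(\xi,\eta)$. So (1) follows from $(P_2)$ by compactness, on choosing the basis with $\xi\cdot v=0$.

For (2), apply (1) with $\eta$ an eigenvector for $\kappa_N$. Then
\[
0\le H_{vv}\le\kappa_2\bigl(1-(\eta\cdot v)^2\bigr)+\kappa_N(\eta\cdot v)^2,
\]
so $\kappa_2\ge0$ and $\kappa_N\ge-c_0^{-2}\kappa_2$. The last bound holds because $|\det(H|_W)|$ is at most the product of the two largest singular values of $H$.
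\end{proof}

For an admissible $f$ and a positive definite matrix $A$, define
\begin{equation}\label{eq:env}
f_A(x)=\sup\Bigl\{\sum_i\theta_i\Bigl(f(x+z_i)-\tfrac12A[z_i,z_i]\Bigr):\ \theta_i\ge0,\ \sum_i\theta_i=1,\ \sum_i\theta_iz_i=0\Bigr\},
\end{equation}
the sums being finite. Equivalently, $f_A-\frac12A[x,x]$ is the concave envelope of $f-\frac12A[x,x]$. We abbreviate $f_t=f_{tI}$ and $\mathcal C_t=\{f_t=f\}$. The sets $\mathcal C_t$ increase with $t$, and $\mathcal C_t=\R^N$ for $t\ge\Lip Df$.

\begin{lemma}\label{lemma:env}
The function $f_A\ge f$ is admissible, with $\Lip f_A\le\Lip f$, $D^2f_A\le A$ and $\|D^2f_A\|\lesssim\|A\|$. Moreover:
\begin{enumerate}
\item If $f_A(x)=f(x)$, then $f(x+z)\le f(x)+Df(x)\cdot z+\frac12A[z,z]$ for all $z$. At almost every such point $D^2f_A=D^2f$.
\item For almost every $x$ with $f_A(x)>f(x)$ there is a unit vector $z$ such that
\[
D^2f_A(x)z=Az\qquad\text{and}\qquad|Az|\le\Lip Df.
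\]
\end{enumerate}
\end{lemma}
\begin{proof}
The supremum in \eqref{eq:env} is finite because $f$ is Lipschitz. Each competitor is an average of translates of $f$ minus a constant, so $f_A$ is $\D$-convex and $\Lip f_A\le\Lip f$. The mollifications of $f_A$ have Hessians that lie in $\Gamma$ and are at most $A$. By Lemma \ref{lemma:alg} these Hessians are bounded by $C\|A\|$, so $Df_A$ is Lipschitz with that constant.

On the contact set $Df_A=Df$. This gives the inequality in (1), and also the equality of the Hessians, since two Lipschitz maps have the same derivative almost everywhere on the set where they agree.

For (2), put $\phi=f-\frac12A[\cdot,\cdot]$ and let $\hat\phi$ be its concave envelope. As $-\phi$ is superlinear, the envelope is attained: $x=\sum\theta_ix_i$ and $\hat\phi(x)=\sum\theta_i\phi(x_i)$ for a finite convex combination with all $\theta_i>0$. Since $\hat\phi(x)>\phi(x)$, we may assume $x_1\ne x_2$. The tangent plane $l$ of $\hat\phi$ at $x$ satisfies $l\ge\hat\phi\ge\phi$. Hence $l=\phi$ at each $x_i$, and $l=\hat\phi$ on their convex hull. Thus $D\hat\phi$ is constant on a segment through $x$ in the direction $z=(x_1-x_2)/|x_1-x_2|$, which gives $D^2f_A(x)z=Az$ whenever $Df_A$ is differentiable at $x$. Also $D\phi(x_1)=D\phi(x_2)$, that is, $A(x_1-x_2)=Df(x_1)-Df(x_2)$.
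\end{proof}

Our integral estimates come from Alexandrov's area-formula argument, applied to saddle points.

\begin{lemma}\label{lemma:saddle}
Let $g(y,s)$ be a Lipschitz function on $\R^k\times\R^j$ that has Lipschitz gradient and is convex in $y$. Given $\tau>0$, let $S$ be the set of $(y,s)\in B_1$ such that
\[
g(y,s+h)\le g(y,s)+g_s(y,s)\cdot h+\tfrac\tau2|h|^2\qquad\text{for all }h\in\R^j.
\]
Then, with a constant depending only on $k$, $j$ and a bound for $\Lip g$,
\[
\int_S\det(2\tau I-g_{ss})\,\det\bigl(g_{yy}+g_{ys}(2\tau I-g_{ss})^{-1}g_{sy}\bigr)\lesssim(1+\tau)^j.
\]
\end{lemma}
\begin{proof}
Almost everywhere on $S$ we have $g_{ss}\le\tau I$, so the integrand is nonnegative. Replace $g$ by $g+|y|^2$. This leaves $S$ unchanged, increases the integrand and makes $g$ strictly convex in $y$. The integrand is the Jacobian of $\Phi=(g_y,\,2\tau s-g_s)$, and $|\Phi(B_1)|\lesssim(1+\tau)^j$. It therefore suffices to show that $\Phi$ is injective on $S$.

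Suppose $(y_1,s_1),(y_2,s_2)\in S$ have the same image $(a,b)$, and put $\psi=g-a\cdot y+b\cdot s-\tau|s|^2$. Then $y_i$ is the unique minimiser of $\psi(\cdot,s_i)$, and $s_i$ is the unique maximiser of $\psi(y_i,\cdot)$. Hence
\[
\psi(y_1,s_1)\le\psi(y_2,s_1)\le\psi(y_2,s_2)\le\psi(y_1,s_2)\le\psi(y_1,s_1).
\]
Equality holds throughout, so the two points coincide.
\end{proof}

Given a two-plane $V\subset\D$ with orthonormal basis $e,v$, and a unit vector $w\in\R^N$, set
\[
J_{V,w}(H)=H_{ee}H_{vw}^2-2H_{ev}H_{ew}H_{vw}+H_{vv}H_{ew}^2.
\]
This is the cofactor form of $H|_V$ evaluated at the projection of $Hw$ onto $V$. So it does not depend on the basis, and it is nonnegative on $\Gamma$. We also set
\[
S_{w,\tau}(g)=\{x\in\R^N:g(x+hw)\le g(x)+h\,Dg(x)\cdot w+\tfrac\tau2h^2\text{ for all }h\in\R\}.
\]
Part (1) of the next lemma is our version of the quartic estimate in \cite[Section 4]{Cas}.

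\begin{lemma}\label{lemma:int}
Let $g$ be admissible and let $V\subset\D$ be a subspace of dimension $k$.
\begin{enumerate}
\item If $\|D^2g\|\le t$ and $t\ge1$, then $\int_{B_1}\det\bigl((D^2g)^2|_V\bigr)\lesssim t^k$.
\item If $k=2$, then $\int_{B_1\cap S_{w,\tau}(g)}J_{V,w}(D^2g)\lesssim1+\tau$ for all unit $w$ and all $\tau>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use Lemma \ref{lemma:saddle} on $V\times V^\perp$ with $\tau=t$, so that $S=B_1$. We have $tI\le2tI-g_{ss}\le3tI$ and $g_{yy}\ge g_{yy}^2/t$. The integrand is therefore at least $t^{N-k}(3t)^{-k}\det(g_{yy}^2+g_{ys}g_{sy})$, and the last matrix is $(D^2g)^2|_V$.

For (2), use Lemma \ref{lemma:saddle} for $(y,s)\mapsto g(x_0+y+sw)$ on $V\times\R$. With $H=D^2g(x_0+y+sw)$, the integrand on $S$ is
\[
(2\tau-H_{ww})\det(H|_V)+J_{V,w}(H)\ge J_{V,w}(H).
\]
Now integrate over $x_0\in B_3$ and apply Fubini's theorem.
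\end{proof}

If $e_1,\dots,e_k$ is an orthonormal basis of $V$ and $\xi_1,\dots,\xi_k$ are orthonormal eigenvectors of $H$ for $\kappa_1,\dots,\kappa_k$, then
\[
\det(H^2|_V)=|He_1\wedge\dots\wedge He_k|^2\ge(\kappa_1\cdots\kappa_k)^2\det(\xi_i\cdot e_j)^2.
\]
Under $(P_k)$, compactness provides finitely many $V$ such that the last determinant is always bounded away from zero for one of them. Hence $(P_k)$ implies
\begin{equation}\label{eq:minors}
\int_{B_1}(\kappa_1\cdots\kappa_k)^2(D^2g)\lesssim t^k\qquad\text{if $g$ is admissible, }\|D^2g\|\le t,\ t\ge1.
\end{equation}
Every cone has property $(P_1)$, and $\kappa_1(D^2f_t)=t$ almost everywhere outside $\mathcal C_t$. So \eqref{eq:minors} contains the familiar contact estimate (compare \cite[Lemma 4.1]{Cas})
\begin{equation}\label{eq:contact}
|B_1\setminus\mathcal C_t|\lesssim1/t.
\end{equation}

We end the section with the passage from admissible to general functions.

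\begin{lemma}\label{lemma:limit}
Let $\Psi:\Gamma\to[0,\infty)$ be continuous and positively $1$-homogeneous, and let $s>1$. Suppose that $|\{x\in B_1:\Psi(D^2f)>\lambda\}|\lesssim\lambda^{-s}$ for all admissible $f$, and that $\|H\|\le M:H+C\Psi(H)$ on $\Gamma$ for a fixed matrix $M$. Then every $\D$-convex $f$ has a measure-valued Hessian with $H_f\in\Gamma$ almost everywhere. With $\Lambda=\Lip(f;B_{2r}(x_0))$,
\[
|D^2f|(B_r(x_0))\lesssim r^{N-1}\Lambda,\qquad|\{x\in B_r(x_0):\Psi(H_f)>\lambda\}|\lesssim r^{N-s}(\Lambda/\lambda)^s.
\]
If $\|H^-\|\lesssim\Psi(H)$ on $\Gamma$, then the second hypothesis holds with $M=I$, and $(D^2f)^s\ge0$.
\end{lemma}
\begin{proof}
Normalise so that $x_0=0$, $f(0)=0$ and $r=\Lambda=1$. The function equal to $\max(f,5|x|-7)$ on $B_2$ and to $5|x|-7$ elsewhere is $\D$-convex and $5$-Lipschitz, and it agrees with $f$ near $\overline B_1$. Its mollifications $f^\varepsilon$ are admissible. We have $\int_{B_1}\Psi(D^2f^\varepsilon)\lesssim1$ since $s>1$, and $\int_{B_1}M:D^2f^\varepsilon\lesssim1$ by the divergence theorem. Thus $|D^2f|(B_1)\lesssim1$. It follows that $D^2f^\varepsilon\to H_f$ almost everywhere in $B_1$, and Fatou's lemma gives the tail bound.

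For the last assertion, note that $\|H\|\le\tr H+2\tr H^-$. The fields $(D^2f^\varepsilon)^-$ are bounded in $\LL^{(1+s)/2}(B_1)$, and any weak limit point $E'$ satisfies $D^2f+E'\mathcal L^N\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thm:cone} and Theorem \ref{thm:main}(1)}
In this section $\D$ has property $(P_2)$. In the next two statements $F$ is admissible with $\|D^2F\|\le t$ and $t\ge1$. We write $\kappa_i$ for the eigenvalues of $D^2F(x)$ and $\xi$ for a unit eigenvector for $\kappa_1$. We fix $c_1\in(0,1)$, on which constants may depend, and put
\[
X=\{x\in B_1:\kappa_1\ge c_1t\}.
\]
The following anisotropic contact estimate is proved at the end of the section. What matters is that it decays like $t^{-2}$, where \eqref{eq:contact} only gives $t^{-1}$. Any power of $\rho$ would do.

\begin{lemma}\label{lemma:aniso}
For $0<\rho\le1$ there is a set $Z$ with $|Z|\lesssim\rho^{-2N-2}t^{-2}$ such that every $x\in X\setminus Z$ satisfies $\kappa_2\le\rho t$ and
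\[
x\in S_{w,9\rho t}(F)\qquad\text{for all unit $w$ with }|\xi\cdot w|\le\sqrt\rho.
\]
\end{lemma}

\begin{proposition}\label{prop:key}
With $\gamma=1/(4N+4)$, we have for $1\le\lambda\le t$
\[
|\{x\in X:\kappa_2>\lambda\}|\lesssim\lambda^{-2}(\lambda/t)^\gamma.
\]
\end{proposition}
\begin{proof}
Take $\rho=\rho_0(\lambda/t)^{2\gamma}$, where $\rho_0$ is a small constant, and note that $\rho t\ge\rho_0$. Let $Z$ be given by Lemma \ref{lemma:aniso}, and fix $x\in X\setminus Z$. Put $H=D^2F(x)$, let $\eta\perp\xi$ be a unit eigenvector for $\kappa_2$, and choose $V,e,v$ as in Lemma \ref{lemma:alg}(1). Consider the band
\[
W_x=\{w\in\mathbb S^{N-1}:|\xi\cdot w|\le\sqrt\rho\},
\]
which has surface measure $\gtrsim\sqrt\rho$. We have $H=\kappa_1\xi\otimes\xi+O(\kappa_2)$, $\kappa_2\le\rho t$ and $\xi\cdot v=0$. So for small $\rho_0$ and $w\in W_x$,
\[
H_{ee}\gtrsim t,\qquad|H_{ev}|+|H_{vw}|\lesssim\kappa_2,\qquad|H_{ew}|\lesssim t\sqrt\rho.
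\]
Since also $H_{vv}\ge0$, it follows that
\[
J_{V,w}(H)\ge c\,t\,(Hv\cdot w)^2-C\,t\sqrt\rho\,\kappa_2^2.
\]
The vector $Hv$ is orthogonal to $\xi$, and $|Hv|\ge|\eta\cdot Hv|\ge c_0\kappa_2$. By symmetry about the axis $\xi$, the mean of $(Hv\cdot w)^2$ over $W_x$ is at least $(1-\rho)c_0^2\kappa_2^2/(N-1)$. For small $\rho_0$ we conclude that
\[
\sum_{V\in\mathcal V}\int_{W_x}J_{V,w}(H)\,\mathrm dw\gtrsim t\sqrt\rho\,\kappa_2^2.
\]
Now integrate in $x$. As $w\in W_x$ implies $x\in S_{w,9\rho t}(F)$, Lemma \ref{lemma:int}(2) gives
\[
t\sqrt\rho\int_{X\setminus Z}\kappa_2^2\lesssim\sum_{V\in\mathcal V}\int_{\mathbb S^{N-1}}\int_{B_1\cap S_{w,9\rho t}(F)}J_{V,w}(D^2F)\,\mathrm dx\,\mathrm dw\lesssim\rho t.
\]
Therefore
\[
|\{x\in X:\kappa_2>\lambda\}|\lesssim\frac{\sqrt\rho}{\lambda^2}+\frac{\rho^{-2N-2}}{t^2}\lesssim\frac1{\lambda^2}\Bigl(\frac\lambda t\Bigr)^\gamma+\frac1{\lambda^2}\cdot\frac\lambda t.\qedhere
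\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We claim that every admissible $f$ satisfies
\begin{equation}\label{eq:tail}
|\{x\in B_1:\kappa_2(D^2f)>\lambda\}|\lesssim\lambda^{-2}.
\end{equation}
We may assume that $\lambda$ is large. Almost everywhere on $\mathcal C_\lambda$ we have $D^2f\le\lambda I$. The complement of $\mathcal C_\lambda$ is the union of the layers $\mathcal C_{2t}\setminus\mathcal C_t$ with $t=2^j\lambda$, $j\ge0$.

By Lemma \ref{lemma:env} there is a constant $\beta\in(0,1)$ with $\beta\|D^2f_{2t}\|\le t/2$. Consider the two admissible functions
\[
F_1=f_t,\qquad F_2=f_t+\beta f_{2t},
\]
whose Hessians are bounded by $Ct$. Almost everywhere on $\mathcal C_{2t}\setminus\mathcal C_t$ we have $D^2f_{2t}=D^2f$ and $\kappa_1(D^2F_1)=t$, hence also $\kappa_1(D^2F_2)\ge t/2$. At such points Weyl's inequality and Lemma \ref{lemma:alg}(2) give
\[
\beta\kappa_2(D^2f)\le\kappa_2(D^2F_2)+\kappa_1(-D^2F_1)\le\kappa_2(D^2F_2)+C\kappa_2(D^2F_1).
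\]
So if $\kappa_2(D^2f)>\lambda$, then one of $F_1,F_2$ has both $\kappa_1\ge t/2$ and $\kappa_2>c\lambda$. Proposition \ref{prop:key}, applied with $Ct$ and $c\lambda$, yields
\[
|\{x\in B_1\cap(\mathcal C_{2t}\setminus\mathcal C_t):\kappa_2(D^2f)>\lambda\}|\lesssim2^{-j\gamma}\lambda^{-2}.
\]
Summing over $j$ proves \eqref{eq:tail}.

Now let $f$ be any $\D$-convex function, and apply Lemma \ref{lemma:limit} with $\Psi=\kappa_2$ and $s=2$. Then $Df\in\mathrm{BV}_{\mathrm{loc}}$ and $(D^2f)^s\ge0$. By Alberti's theorem \cite{Alberti}, the singular part of the derivative of a $\mathrm{BV}$ map has a polar of rank one. Thus $(D^2f)^s=(\xi\otimes\xi)|(D^2f)^s|$ with $|\xi|=1$. Off a Lebesgue null set carrying this measure, let $\xi$ be a Borel choice of unit eigenvector for $\kappa_1(H_f)$. Set
\[
\mu=\kappa_1(H_f)\mathcal L^N+|(D^2f)^s|,\qquad E=H_f-\kappa_1(H_f)\,\xi\otimes\xi.
\]
Since $\|E\|\lesssim\kappa_2(H_f)$, both estimates follow from Lemma \ref{lemma:limit}.
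\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:aniso}]
Let $\delta=c\rho^2$, with $c\in(0,1)$ to be chosen, and take a $\delta$-net of $\mathbb S^{N-1}$ with $O(\delta^{1-N})$ points. For each $\zeta$ in the net put
\[
A_\zeta=t\,(2\zeta\otimes\zeta+\rho I),\qquad g_\zeta=F_{A_\zeta}.
\]
The functions $F$, $g_\zeta$ and $g_\zeta+F$ are admissible, with Hessians bounded by $Ct$. Let $Z$ consist of the points of $B_1$ at which one of these functions has $\kappa_1\kappa_2>c_1\delta t^2$, together with the null set where one of their Hessians fails to exist or Lemma \ref{lemma:env}(2) fails. By \eqref{eq:minors} and Chebyshev's inequality,
\[
|Z|\lesssim\delta^{1-N}\cdot\delta^{-2}t^{-2}=c^{-N-1}\rho^{-2N-2}t^{-2}.
\]

Let $x\in X\setminus Z$. Then $\kappa_2\le\delta t\le\rho t$. Choose $\zeta$ in the net with $|\zeta-\xi|\le\delta$, so that
\begin{equation}\label{eq:near}
D^2F(x)=\kappa_1\zeta\otimes\zeta+O(\delta t).
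\end{equation}
We claim that $g_\zeta(x)=F(x)$. If not, put $G=D^2g_\zeta(x)$. Lemma \ref{lemma:env}(2) gives a unit vector $z$ with $Gz=A_\zeta z$ and $|A_\zeta z|\le t$. The latter forces $|\zeta\cdot z|\le1/2$. So $z=a\zeta+b\nu$ with $\nu\perp\zeta$ a unit vector and $b\ge1/2$, and
\begin{equation}\label{eq:lower}
|G_{\zeta\nu}|+|G_{\nu\nu}|\ge\nu\cdot Gz=\nu\cdot A_\zeta z\ge\rho t/2.
\end{equation}
On the other hand, by Lemma \ref{lemma:alg}(2) the restrictions of $G$ and $G+D^2F(x)$ to the span of $\zeta$ and $\nu$ have determinants $O(\delta t^2)$. In view of \eqref{eq:near}, this means
\[
|G_{\zeta\zeta}G_{\nu\nu}-G_{\zeta\nu}^2|\lesssim\delta t^2,\qquad|(G_{\zeta\zeta}+\kappa_1)G_{\nu\nu}-G_{\zeta\nu}^2|\lesssim\delta t^2.
\]
Subtracting and using $\kappa_1\ge c_1t$ gives $|G_{\nu\nu}|\lesssim\delta t$, and then $|G_{\zeta\nu}|\lesssim\sqrt\delta\,t$. The constants here do not depend on $c$, so for small $c$ this contradicts \eqref{eq:lower}.

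Thus $x$ is a contact point. If $w$ is a unit vector with $|\xi\cdot w|\le\sqrt\rho$, then $A_\zeta[w,w]\le t\,(2(\sqrt\rho+\delta)^2+\rho)\le9\rho t$, and Lemma \ref{lemma:env}(1) gives $x\in S_{w,9\rho t}(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We check $(P_2)$ for the rank-one cone. Suppose that $\omega=\xi\wedge\eta$ vanishes on every plane in the cone. Then $\omega(a\otimes b,a'\otimes b)=0$ and $\omega(a\otimes b,a\otimes b')=0$ identically. Polarising the first identity in $b$ and the second in $a$ shows that $\omega(a\otimes b,a'\otimes b')$ equals both $\omega(a'\otimes b,a\otimes b')$ and its negative. Hence $\omega=0$, and $\xi,\eta$ are dependent.
\end{proof}

\section{Further applications}
\subsection{Quadratic cones}
We combine the addition of an envelope with an induction on $k$. The inductive step is a partial Legendre transform in a null direction.

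\begin{proof}[Proof of Theorem \ref{thm:quad}(1)]
A linear change of variables alters $\|H^-\|$ by a bounded factor, so we may assume that $q$ has matrix $Q=\diag(I_p,-I_n,0)$. By Finsler's lemma (see \cite[Lemma 3.1]{Cas}), $H\in\Gamma$ if and only if $H\ge uQ$ for some $u\in\R$. For $H\in\Gamma$ put
\[
\sigma(H)=\max\{|u|:H\ge uQ\}\ge\|H^-\|.
\]
By Lemma \ref{lemma:limit} with $\Psi(H)=\|H^-\|$, it suffices to prove that, for admissible $f$ and large $\lambda$,
\begin{equation}\label{eq:sigma}
|\{x\in B_1:\sigma(D^2f)>\lambda\}|\lesssim\lambda^{-k}.
\end{equation}
Restriction to a coordinate subspace of signature $(k,k)$ can only increase $\sigma$. By Fubini's theorem we may therefore assume $Q=\diag(I_k,-I_k)$.

Now $\sigma\le\kappa_k$, so $\sigma(D^2f)\le\lambda$ almost everywhere on $\mathcal C_\lambda$. In particular \eqref{eq:sigma} holds for $k=1$, by \eqref{eq:contact}. Let $k\ge2$ and assume it for $k-1$. We first show that every admissible $F$ satisfies
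\begin{equation}\label{eq:weighted}
\int_{B_1\cap\{\sigma(D^2F)>\lambda\}}\Delta F\lesssim\lambda^{1-k}.
\end{equation}
Let $e$ be a unit null vector, and write $x=ae+bQe+y$ with $y\in Y=\{e,Qe\}^\perp$. Then $q(x)=2ab+q(y)$, and $Q|_Y$ has eigenvalues $\pm1$, each $k-1$ times. Define
\[
G(\pi,b,y)=\min_{a\in\R}\Bigl(F(ae+bQe+y)+\tfrac12a^2-\pi a\Bigr).
\]
If $v\in Y$ is null, then $e$ and $v$ span a null plane. The expression being minimised is thus jointly convex in these two directions, and $G$ is convex along $v$. The minimiser is determined by $\pi=a+F_e$, and the map $(a,b,y)\mapsto(\pi,b,y)$ is bi-Lipschitz with Jacobian $1+F_{ee}$. At corresponding points $G_y=F_y$. So $G(\pi,b,\cdot)$ is admissible on $Y$, with Lipschitz constant at most $\Lip F$. By the chain rule, almost everywhere
\[
G_{vv}=F_{vv}-\frac{F_{ev}^2}{1+F_{ee}}=\min_{\alpha\in\R}\bigl(D^2F[v+\alpha e,v+\alpha e]+\alpha^2\bigr)\qquad(v\in Y).
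\]
Since $q(v+\alpha e)=q(v)$, this gives $\sigma(G_{yy})\ge\sigma(D^2F)$. The variables $\pi$ and $b$ are bounded for $x\in B_1$. Changing variables and applying the inductive hypothesis for each $(\pi,b)$, we obtain \eqref{eq:weighted} with $F_{ee}$ in place of $\Delta F$. Summing over an orthonormal basis of null vectors proves \eqref{eq:weighted}.

Next, $\D_q$ has property $(P_k)$. Indeed, let $(x',x'')\mapsto Ax'+Bx''$ map $\R^k\times\R^k$ onto $\R^k$, and take polar decompositions $A=S_1O_1$, $B=S_2O_2$ with $S_i\ge0$. Surjectivity gives $S_1+S_2>0$. On the null subspace $\{x''=O_2^{-1}O_1x'\}$ the map is $x'\mapsto(S_1+S_2)O_1x'$, which is invertible.

So \eqref{eq:minors} applies, and shows that $\sigma(D^2f_\lambda)\le\lambda/2$ in $B_1$ outside a set $Z$ of measure $O(\lambda^{-k})$. At almost every $x\in B_1\setminus Z$ with $\sigma(D^2f)>\lambda$ we have $x\notin\mathcal C_\lambda$. There $D^2f_\lambda=P+uQ$, with $P\ge0$ and $|u|\le\lambda/2$, has the eigenvalue $\lambda$, so $\Delta f_\lambda=\tr P\ge\lambda/2$. Hence $F=f+f_\lambda$ satisfies $\Delta F\ge\lambda/2$ and $\sigma(D^2F)>\lambda/2$ at $x$. As $\Delta F\ge0$ everywhere, \eqref{eq:weighted} shows that these points have measure $O(\lambda^{-k})$.
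\end{proof}

\subsection{Hyperplanes and unions of subspaces}
The negative statements rest on \cite[Theorem 1.4]{KK}, in the following form. Suppose that a closed cone $\D'$ meets some hyperplane only at $0$, and that a nonzero quadratic form vanishes on $\D'$. Then there is a $\D'$-convex function $h\in C^1$ whose Hessian is not a measure. If $T$ is a linear surjection with $T\D\subset\D'$, then $h\circ T$ is $\D$-convex and its Hessian is not a measure either.

\begin{proof}[Proof of Corollary \ref{cor:hyper}]
If $\rank\ell\le2$, multiplying by invertible matrices on both sides reduces $L$ to $\{A_{11}=0\}$ or $\{A_{12}=A_{21}\}$. In the first case take $TA=(A_{12},A_{21})$, which sends the rank-one matrices of $L$ into the coordinate axes. In the second take for $TA\in\Sym(2)$ the upper left block. The theorem just quoted applies in both cases.

Let $\rank\ell\ge3$. We verify $(P_2)$ for the rank-one cone of $L$. This is a statement about locally linearly dependent operators, as studied in \cite{BS}, and we prove it directly. Let $\xi,\eta\in L$ be independent, and let $\mathcal S$ be the span of $\ell,\xi,\eta$. If $\ell b,\xi b,\eta b$ are independent for some $b$, then $\xi$ and $\eta$ are independent on a plane in $\{a\otimes b:a\perp\ell b\}\subset L$, and we are done. The same holds for the transposes. So assume that every $b\in\R^m$ lies in the kernel of a nonzero element of $\mathcal S$, and likewise for $\mathcal S^\top$.

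Let $\Sigma_j$ be the semialgebraic set of elements of rank $j$ in the projective plane $\mathbb P\mathcal S$. Some $3\times3$ minor does not vanish on $\mathcal S$, so $\dim\Sigma_2\le1$. Thus $\dim\Sigma_j<j$ for all $j\ge2$, and the kernels of the elements of $\Sigma_j$ fill a set of dimension at most $\dim\Sigma_j+m-j<m$. The rank-one elements of $\mathcal S$ must therefore have infinitely many different kernels. By symmetry they have infinitely many different ranges.

Choose a basis $a_1\otimes b_1,\dots,a_s\otimes b_s$ of the span of these elements, so that $s\le3$. By the above, each of the families $(a_i)$ and $(b_i)$ spans a space of dimension at least two. If $s=2$, both families are therefore independent. If $s=3$ they are independent too, because $\ell$ lies in the span and has rank at least three. But then the rank of $\sum c_i\,a_i\otimes b_i$ is the number of nonzero $c_i$, and only $s$ kernels occur. This is a contradiction.
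\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:union}]
Let $\mathcal N$ be the space of $U\in\Sym(N)$ with $U[v,v]=0$ on $\D$. Suppose first that some nonzero $U\in\mathcal N$ has $\dim U(V_i)\le1$ for all $i$. Let $T$ be the orthogonal projection onto the range of $U$. Then $T\D$ is a finite union of lines on which the form $U$ vanishes, and \cite[Theorem 1.4]{KK} gives a counterexample.

For the converse we follow the scheme of \cite[Section 4]{Cas}. Choose $v_i\in\D$ such that the matrices $v_i\otimes v_i$ form a basis of $\mathcal N^\perp$, and put $M=\sum v_i\otimes v_i$. Then $\operatorname{dist}(H,\mathcal N)\lesssim M:H$ on $\Gamma$. By hypothesis, each nonzero $U\in\mathcal N$ has $\det(U^2|_V)>0$ for some two-plane $V\subset\D$. By compactness and homogeneity there are finitely many such planes and a constant $C_0$ such that
\[
\Psi(H)\mathrel{:=}(\|H\|-C_0\,M:H)_+\quad\text{satisfies}\quad\Psi(H)^4\lesssim\sum_V\det(H^2|_V)\quad\text{on }\Gamma.
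\]
For admissible $f$, the bound \eqref{eq:contact} and Lemma \ref{lemma:int}(1) applied to $f_t$ give
\[
|\{x\in B_1:\Psi(D^2f)>\lambda\}|\lesssim t^{-1}+t^2\lambda^{-4}.
\]
Take $t=\lambda^{4/3}$ and apply Lemma \ref{lemma:limit}.
\end{proof}

\section{Some examples showing sharpness}
\subsection{The endpoint}
We use a staircase laminate, a technique introduced by Faraco \cite{Faraco} and applied to rank-one convex Hessians in \cite{CFMM}. Its building block is the standard splitting lemma.

\begin{lemma}\label{lemma:split}
Let $\Omega$ be bounded and open, $e$ a unit vector and $a,b,\varepsilon>0$. There are $\phi\in C_c^\infty(\Omega)$ and disjoint open sets $\Omega^\pm\subset\Omega$ such that $\|\phi\|_{C^1}<\varepsilon$, $D^2\phi$ is everywhere within $\varepsilon$ of the segment $[-a,b]\,e\otimes e$, and
\begin{align*}
D^2\phi&=b\,e\otimes e\ \text{ on }\Omega^+,&|\Omega^+|&\ge(1-\varepsilon)\tfrac a{a+b}|\Omega|,\\
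D^2\phi&=-a\,e\otimes e\ \text{ on }\Omega^-,&|\Omega^-|&\ge(1-\varepsilon)\tfrac b{a+b}|\Omega|.
\end{align*}
\end{lemma}
\begin{proof}
Let $h$ be smooth and periodic, with $h''$ a slight mollification of a mean-zero step function with values $-a$ and $b$. Let $\chi\in C_c^\infty(\Omega;[0,1])$ equal one on an open set of nearly full measure. Then $\phi=R^{-2}\chi(x)h(Rx\cdot e)$ has $D^2\phi=\chi\,h''(Rx\cdot e)\,e\otimes e+O(1/R)$, and it suffices to take $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}(2) for $p=n$ and of Theorem \ref{thm:main}(2)]
It is enough to treat $Q=\diag(I_k,-I_k)$. The general case follows by adding dummy variables and changing coordinates. Theorem \ref{thm:main}(2) follows by taking $k=2$ and composing with the projection onto a $2\times2$ block, since the determinant has signature $(2,2)$.

A diagonal matrix lies in the interior of $\Gamma$ if the least entry of its first block and the least entry of its second block have positive sum. We construct smooth $\D_q$-convex functions $f^j$ and decreasing open sets $\Omega_j$ such that, on $\Omega_j$, the Hessian $D^2f^j$ is constant and diagonal with blocks $\frac13 2^jI_k$ and $\frac23 2^jI_k$, in some order. We start with a quadratic form $f^0$ and $\Omega_0=B_{1/2}$.

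At step $j$ put $s=2^j$ and $\delta_j=2^{-j-2}$. Apply Lemma \ref{lemma:split} successively in the $k$ coordinate directions of the smaller block, with $b=s$ and $a=(1-\delta_j)s$. The first application is in $\Omega_j$, and each later one is in the preceding set $\Omega^+$. Adding the $k$ perturbations to $f^j$ defines $f^{j+1}$, and the last set $\Omega^+$ is $\Omega_{j+1}$.

Along all the segments involved, the entries of the smaller block are at least $-\frac23s+\delta_js$, while the other block is $\frac23sI_k$. These segments are therefore compact subsets of the interior of $\Gamma$, and $f^{j+1}$ is $\D_q$-convex if $\varepsilon$ is small. We also require $\varepsilon\le\min(\delta_j,2^{-j^2})$. On $\Omega_{j+1}$ the blocks are $\frac43sI_k$ and $\frac23sI_k$, which closes the induction.

We have $|\Omega_{j+1}|\ge2^{-k}(1-\delta_j)^{2k}|\Omega_j|$, hence $|\Omega_j|\gtrsim2^{-kj}$. The increments $f^{j+1}-f^j$ are $O(2^{-j^2})$ in $C^1$ and $O(2^j)$ in $C^2$. So $f^j$ converges in $C^{1,\alpha}_{\mathrm{loc}}$, for every $\alpha<1$, to a $\D_q$-convex function $f$. The first set $\Omega^-$ of step $j$ has measure $\gtrsim2^{-kj}$ and is untouched by all later perturbations. On it, $D^2f$ has the eigenvalue $(\delta_j-\frac23)2^j<-2^j/3$. This proves the lower bound.
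\end{proof}

\subsection{The exponent in unbalanced signature}
The last example is modelled on the extension from the conformal plane in \cite[Section 6.1]{Cas}.

\begin{proof}[End of the proof of Theorem \ref{thm:quad}(2)]
Replacing $q$ by $-q$ if necessary and ignoring its kernel, we may assume $q=|x'|^2-|x''|^2$ with $x'\in\R^k$. Fix $0<\alpha<1$ and a nonzero $\chi\ge0$ in $C_c^\infty(\{1<|x'|<2\})$, and set
\[
f(x)=|x'|^{1+\alpha}+\delta\sum_{j\ge1}2^{-j(1+\alpha)}\chi(2^jx')\cos(2^jx_1'').
\]
Then $f\in C^1\cap W^{2,1}_{\mathrm{loc}}$. If $x'\ne0$ and $|v''|\le|v'|$, then
\[
D^2f(x)[v,v]\ge(\alpha-C\delta)|x'|^{\alpha-1}|v'|^2.
\]
A line with such a direction meets $\{x'=0\}$ at most once, so for small $\delta$ the function $f$ is convex along it. For all large $j$, the second derivative of $f$ in $x_1''$ is at most $-c\,2^{j(1-\alpha)}$ on a subset of $B_1\cap\{2^{-j}<|x'|<2^{1-j}\}$ of measure $\gtrsim2^{-jk}$. Hence $H_f^-\notin\LL^{k/(1-\alpha)}(B_1)$, and $\alpha$ can be taken arbitrarily small.
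\end{proof}

\begin{remark}
Among finite unions of subspaces, property $(P_2)$ is also necessary in Theorem \ref{thm:cone}. If it fails, some surjection onto $\R^2$ maps $\D$ into finitely many lines, which in suitable coordinates lie in $\{|v''|\le|v'|\}$. The last example, with $k=1$, then applies. For such cones there is thus a dichotomy: either $H_f^-\in\LL^{2,\infty}_{\mathrm{loc}}$ for every $\D$-convex $f$, or for each $s>1$ there is a $\D$-convex $f\in W^{2,1}_{\mathrm{loc}}$ with $H_f^-\notin\LL^s_{\mathrm{loc}}$.
\end{remark}

\section*{AI disclosure}
The mathematics and the text of this paper were produced by a large language model.

\end{document}
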